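\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Kerz's rescaling question over non-reduced bases]{A negative answer to Kerz's rescaling question over non-reduced bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isomonodromic deformation of a stable Higgs bundle is a real analytic section of the relative Dolbeault moduli space. Kerz asked whether its rescalings by the $\C^*$-action are again isomonodromic on every locus where the section is holomorphic. We show that the answer is negative for non-reduced loci of arbitrarily large multiplicity. For every genus $g\geq3$ and every rank $r\geq2$ we construct an isomonodromic deformation which is holomorphic to order $g-2$, while its rescaling by any $\lambda$ with $|\lambda|\neq1$ fails to be isomonodromic already to first order. A slightly weaker statement holds on every curve of genus at least three. Using the energy, we also show that for families of curves a single non-real isomonodromic rescaling forces holomorphicity. The question for reduced loci is not settled here.
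\end{abstract}
\maketitle

\section*{Introduction}

The non-abelian Hodge correspondence \cite{Hi,Do,Co,Si88} identifies irreducible local systems on a compact Riemann surface with stable Higgs bundles of degree zero. If the surface moves in a holomorphic family over a base $S$ and the monodromy $\rho$ is kept fixed, the Higgs bundles form a section $\sigma_\rho$ of the relative Dolbeault moduli space, the \emph{isomonodromic deformation}. This section is real analytic, but in general it is not holomorphic. Simpson \cite{Si97} showed that it is holomorphic along the locus where $\rho$ underlies a variation of Hodge structure. Its holomorphic directions are the null directions of the Levi form of the harmonic map energy \cite{To,Tos,CTW}. See also \cite{Hi26}, and \cite{HSZ} for the rigidity which holomorphicity entails.

The group $\C^*$ acts on Higgs bundles by rescaling the Higgs field. Kerz asked the following \cite[Question 1.4]{HSYZ}: \emph{if $\sigma_\rho$ is holomorphic on a complex analytic subvariety $U\subset S$, is $\lambda\cdot\sigma_\rho|_U$ isomonodromic for every $\lambda\in\C^*$?} Hu, Sun, Yang and Zuo \cite{HSYZ} proved that this is so for $|\lambda|=1$, and for all $\lambda$ in rank one. They left open the case $|\lambda|\neq1$ in higher rank.

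It is natural to allow $U$ to be non-reduced, as one does for Hodge loci. Indeed, much of \cite{HSYZ} is devoted to deformation theory over the fat points $U_n=\Spec\C[s]/(s^{n+1})$, and two rigidity statements are proved there in this truncated form. A graded Higgs bundle stays graded to order $n$, and a generically regular nilpotent one stays nilpotent to order $n$, provided that the isomonodromic deformation is holomorphic to order $n$ \cite[Theorems 1.8 and 1.10]{HSYZ}.

The main result of this paper is that Kerz's question behaves differently: the answer is \emph{no} for $U=U_n$, for every $n\geq1$ and in every rank $r\geq2$. For each $g\geq3$ we give an explicit family of curves of genus $g$ and an irreducible $\rho$ such that $\sigma_\rho$ is holomorphic to order $g-2$, whereas $\lambda\cdot\sigma_\rho$ is not isomonodromic to first order for any $\lambda$ off the unit circle (Theorem \ref{thm:main}). If one allows finitely many exceptional values of $|\lambda|$, the central fibre can be any curve of genus $g$ (Theorem \ref{thm:every}). Thus the results of \cite{HSYZ} on the unit circle and in rank one have no extension to other moduli $|\lambda|$ and higher rank that is valid over non-reduced bases. Moreover, no fixed order of holomorphicity implies a positive answer, even to first order. We stress that we obtain no counterexample with $U$ reduced, and we do not decide that case.

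The examples come from a local computation. Suppose that the Higgs field vanishes to order $k$ at a point $p$, and consider the Schiffer variation $w=z+s/z$ at $p$. For $k=1$, holomorphicity to first order is immediate from the criterion \cite[Proposition 1.3]{HSYZ}. We show that summing over the two roots $z$ of the equation $w=z+s/z$ solves Hitchin's equation on the deformed surface to order $k$, without changing the solution away from $p$ (Theorem \ref{thm:trace}). The resulting Higgs bundle depends holomorphically on $s$. However, it also depends on the value of the Chern connection at $p$, and this value changes when the Higgs field is rescaled (Proposition \ref{prop:obstruction}).

Our last result concerns smooth bases and the converse direction. By \cite[Theorem 1.5]{HSYZ}, $\sigma_\rho$ is holomorphic as soon as $\lambda\cdot\sigma_\rho$ is isomonodromic for one $\lambda\in S^1\setminus\{\pm1\}$. For families of curves we extend this to every non-real $\lambda$ (Theorem \ref{thm:nonreal}).

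The paper is organized as follows. Section \ref{sec:setup} fixes the notation and recalls how isomonodromic deformations are restricted to fat points. In Section \ref{sec:schiffer} we compute these restrictions for Schiffer variations and determine the effect of rescaling. Section \ref{sec:examples} contains the counterexamples, and Section \ref{sec:energy} treats non-real scalars by means of the energy.

\section{Isomonodromic deformations of Higgs bundles}\label{sec:setup}

\subsection{Harmonic metrics and the $\C^*$-action}
Let $X$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$. A Higgs bundle $(E,\Phi)$ consists of a holomorphic vector bundle $E$, always of degree zero, and a section $\Phi\in H^0(X,K\otimes\End E)$. It is stable if all proper non-zero $\Phi$-invariant subbundles have negative degree. The endomorphisms of a stable Higgs bundle are scalars.

A hermitian metric $h$ on $E$ with Chern connection $\nabla$ is \emph{harmonic} if the connection
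\[
D=\nabla+\Phi+\Phi^{*}
\]
is flat. Let $z$ be a local coordinate and $e$ a holomorphic frame. Write $\Phi=\varphi\,dz$ and $h(ev,ev')=v'^{\dagger}Hv$, where $\dagger$ denotes the conjugate transpose. Then $\nabla=d+H^{-1}\partial H$, and $h$ is harmonic if and only if
\begin{equation}\label{eq:hitchin}
\partial_{\bar z}\big(H^{-1}\partial_zH\big)=\big[\varphi,\,H^{-1}\varphi^\dagger H\big].
\end{equation}
This is an elliptic system with analytic coefficients, so its solutions are real analytic.

Every stable Higgs bundle has a harmonic metric, unique up to a constant factor, and the monodromy of $D$ is irreducible \cite{Hi,Si88}. Conversely, a hermitian metric on a flat bundle $(V,D)$ splits $D$ into a unitary connection $\nabla$ and a self-adjoint one-form $\Psi$. It is called harmonic if $(\nabla^{0,1},\Psi^{1,0})$ is a Higgs bundle. An irreducible flat bundle has such a metric, again unique up to a constant factor \cite{Do,Co}. The two constructions are inverse to each other.

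For $\lambda\in\C^*$ we put $\lambda\cdot(E,\Phi)=(E,\lambda\Phi)$. By \eqref{eq:hitchin}, the harmonic metric of $(E,\lambda\Phi)$ depends only on $t=|\lambda|$. We denote it by $h_t$ and its Chern connection by $\nabla^t$.

\subsection{Restriction to fat points}\label{ss:jets}
Let $\mathcal X\to S$ be a holomorphic family of compact Riemann surfaces $X_s$ over a disc with coordinate $s$, and let $X_0=X$. Let $\mathcal M\to S$ be the relative moduli space of stable Higgs bundles of rank $r$ and degree zero \cite{Si94}. It is a complex manifold. An irreducible representation $\rho\colon\pi_1(X)\to\GL(r,\C)$ defines a stable Higgs bundle $\sigma_\rho(s)$ on each $X_s$. The section $\sigma_\rho$ of $\mathcal M$ is real analytic \cite[Theorem 4.23]{CTW}. Sections of this form are called \emph{isomonodromic}.

Consider the rings
\[
A_n=\C[s]/(s^{n+1})\ \subset\ B_n=\C[s,\bar s]/(s^{n+1},\bar s^{n+1}).
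\]
They consist of the holomorphic and of the real analytic functions on the subspace $U_n=\Spec A_n\subset S$, respectively. By Taylor expansion, a real analytic section $\tau$ of $\mathcal M$ restricts on $U_n$ to a local homomorphism $\mathcal O_{\mathcal M,\tau(0)}\to B_n$.

\begin{definition}\label{def:order}
The section $\tau$ is \emph{holomorphic to order $n$} if this homomorphism takes values in $A_n$. It is \emph{isomonodromic to first order} if $\tau$ and $\sigma_{\rho'}$ have the same differential at $0$, where $\rho'$ is the monodromy of $\tau(0)$.
\end{definition}

The first condition says that $\tau|_{U_n}$ is holomorphic. The second is necessary for $\tau|_{U_n}$ to be isomonodromic, for any $n\geq1$.

\begin{remark}
In \cite{HSYZ} one truncates by the larger ideal $(s,\bar s)^{n+1}$. A section which is holomorphic to order $n$ in our sense is therefore holomorphic to order $n$ in theirs.
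\end{remark}

We use the usual dictionary between jets of sections and infinitesimal families; compare \cite[\S2]{HSYZ}. After a smooth trivialization of $\mathcal X\to S$, a smooth family of Higgs bundles becomes a family of operators on a fixed smooth bundle over $X$. Its Taylor expansion modulo $(s^{n+1},\bar s^{n+1})$ is a Higgs bundle with coefficients in $B_n$, which we call its \emph{truncation}. Flat connections and hermitian metrics are truncated in the same way. Since $\mathcal M$ is locally the base of a universal deformation, the restriction of a section to $U_n$ and the isomorphism class of the truncation determine each other. In particular, the section is holomorphic to order $n$ if the truncation is obtained, by extension of scalars, from a Higgs bundle on the curve
\[
X_{[n]}=\mathcal X\times_SU_n .
\]

The truncation of $\sigma_\rho$ can be recognized as follows.

\begin{lemma}\label{lem:unique}
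Let $(E',\Phi',h')$ be a Higgs bundle with a hermitian metric on $\mathcal X\to S$, with coefficients in $B_n$. Suppose that it satisfies \eqref{eq:hitchin} over $B_n$, and that the flat connection $\nabla'+\Phi'+\Phi'^*$ has the constant irreducible monodromy $\rho$. Then $(E',\Phi')$ is the truncation of $\sigma_\rho$.
\end{lemma}

\begin{proof}
Let $V$ be the flat bundle on $X$ with monodromy $\rho$. Parallel transport identifies the flat bundle underlying $E'$ with $V\otimes B_n$. So $h'$ becomes a metric on $V$ with coefficients in $B_n$, which solves the harmonic metric equation for the complex structures of the $X_s$.

Let $L$ be the linearization of this equation at $s=0$, acting on sections $\xi$ of $\End V$. By the second variation formula for the energy, $L\xi=0$ forces $\nabla\xi=0$ and $[\Phi,\xi]=[\Phi^*,\xi]=0$. Hence the kernel of $L$ consists of the constant scalars. By the implicit function theorem, the harmonic metrics of $V$ on the surfaces $X_s$ can be chosen to depend smoothly on $s$. Let $h$ be their truncation, normalized so that $h=h'$ at $s=0$.

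Let $\mathfrak m\subset B_n$ be the maximal ideal, and suppose that $h'=h(1+\xi)$ with $\xi\equiv0$ modulo $\mathfrak m^j$ for some $j\geq1$. Subtracting the two equations gives $L\xi\equiv0$ modulo $\mathfrak m^{j+1}$. So $\xi$ is congruent modulo $\mathfrak m^{j+1}$ to a scalar $c\in\mathfrak m^j$, which we may take to be real because both metrics are hermitian. Replacing $h'$ by $(1+c)^{-1}h'$ raises $j$ by one. After finitely many steps we find that $h'$ is a scalar multiple of $h$. The two metrics therefore define the same Higgs bundle.
\end{proof}

\section{Schiffer variations at a zero of the Higgs field}\label{sec:schiffer}

Throughout this section, $(E,\Phi)$ is a stable Higgs bundle on $X$ with harmonic metric $h$ and monodromy $\rho$. We fix a point $p\in X$ and a coordinate $z$ centred at $p$, and we assume that $\Phi$ vanishes to order at least $k\geq1$ at $p$.

\subsection{Adapted frames}
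We write $H(z,y)$ for the holomorphic extension of a Gram matrix to a neighbourhood of $(0,0)\in\C^2$, so that the metric is given by $H(z,\bar z)$. It satisfies $H(z,y)^\dagger=H(\bar y,\bar z)$. A holomorphic frame is called \emph{adapted to $h$} if
\[
H(z,0)=H(0,y)=I.
\]
This normalization is classical. An adapted frame is parallel at $p$ for the Chern connection.

\begin{lemma}\label{lem:adapted}
Adapted frames exist. In an adapted frame, $G(z,y)=H(z,y)-I$ is divisible by $z^{k+1}y^{k+1}$.
\end{lemma}

\begin{proof}
Start with a holomorphic frame which is unitary at $p$, and multiply it by $H(z,0)^{-1}$. The new Gram matrix is $H(0,y)^{-1}H(z,y)H(z,0)^{-1}$, so the new frame is adapted.

Equation \eqref{eq:hitchin} extends to
\[
\partial_y\big(H^{-1}\partial_zH\big)=\big[\varphi(z),\,H^{-1}\varphi(\bar y)^\dagger H\big].
\]
The right hand side is divisible by $z^ky^k$. In an adapted frame $H^{-1}\partial_zH$ vanishes for $y=0$, so $\partial_zH$ is divisible by $z^ky^{k+1}$. Now integrate in $z$ and use $H(0,y)=I$.
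\end{proof}

\subsection{The isomonodromic deformation to order $k$}
We recall the Schiffer variation \cite{SS}. Let $\varepsilon>0$ be small and put $X^\circ=X\setminus\{|z|\leq\varepsilon\}$. For $|s|<\varepsilon^2$, the map
\begin{equation}\label{eq:schiffer}
w=z+\frac sz
\end{equation}
is injective on the annulus $\varepsilon<|z|<2\varepsilon$, and it sends the circle $|z|=2\varepsilon$ to an ellipse. Gluing the interior of this ellipse to $X^\circ$ by \eqref{eq:schiffer} gives a compact Riemann surface $X_s$. The germ at $s=0$ of the resulting family $\mathcal X\to S$ does not depend on $\varepsilon$. Its Kodaira--Spencer class is represented, up to sign, by $z^{-1}\partial_z$. This class is non-zero because $K^2$ has no base points.

Infinitesimally, the family is covered by the two charts $X^\circ$ and $\Delta=\{|w|<2\varepsilon\}$, which overlap in the annulus $\Omega=\{\varepsilon<|w|<2\varepsilon\}$. Let $z_1,z_2$ be the two solutions $z$ of \eqref{eq:schiffer}, so that
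\[
z_1+z_2=w,\qquad z_1z_2=s.
\]
Over $\Omega$, and for small $s$, we label them so that
\begin{equation}\label{eq:roots}
z_1=w-\frac sw+O(s^2),\qquad z_2=\frac s{z_1}.
\end{equation}
Then the change of charts is $z=z_1(w,s)$.

Choose an adapted frame $e$, and let $F(z)=\int_0^z\varphi(\zeta)\,d\zeta$. Thus $\Phi=dF$, and $F$ is divisible by $z^{k+1}$. We take $\varepsilon$ so small that $e$, $F$ and $G$ are defined for $|z|,|y|<3\varepsilon$, and we set
\begin{equation}\label{eq:trace}
\widehat F(w,s)=F(z_1)+F(z_2),\qquad
\widehat H(w,s)=I+\sum_{i,j=1}^2G(z_i,\bar z_j).
\end{equation}
A symmetric holomorphic function of $(z_1,z_2)$ is a holomorphic function of $(w,s)$. Hence, near $\Delta\times\{0\}$, the matrix $\widehat F$ is holomorphic, and $\widehat H$ is real analytic and hermitian. At $s=0$ the roots are $w$ and $0$, so we recover $F(w)$ and $H(w,\bar w)$.

On $\Omega$ the root $z_2$ is divisible by $s$. By Lemma \ref{lem:adapted}, every term of \eqref{eq:trace} which involves $z_2$ or $\bar z_2$ is therefore divisible by $s^{k+1}$ or by $\bar s^{k+1}$. This gives
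\begin{equation}\label{eq:match}
\begin{aligned}
\widehat F&\equiv F(z_1) &&\pmod{s^{k+1}},\\
\widehat H&\equiv H(z_1,\bar z_1) &&\pmod{s^{k+1},\,\bar s^{k+1}}
\end{aligned}
\qquad\text{on }\Omega.
\end{equation}

Let $E^e$ be the holomorphic bundle on $X_{[k]}$ which is $E\otimes A_k$ over $X^\circ$, and for which $e(z_1(w,s))$ extends to a frame over $\Delta$. By the first congruence in \eqref{eq:match}, the forms $\Phi$ on $X^\circ$ and $\partial_w\widehat F\,dw$ on $\Delta$ define a Higgs field $\Phi^e$ on $E^e$.

\begin{theorem}\label{thm:trace}
Along the Schiffer variation at $p$, the truncation of $\sigma_\rho$ over $B_k$ is $(E^e,\Phi^e)\otimes_{A_k}B_k$. In particular, $\sigma_\rho$ is holomorphic to order $k$.
\end{theorem}

\begin{proof}
By the second congruence in \eqref{eq:match}, the metric $h$ on $X^\circ$ and the matrix $\widehat H$ on $\Delta$ define a hermitian metric on $E^e\otimes_{A_k}B_k$. We check the hypotheses of Lemma \ref{lem:unique}.

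Equation \eqref{eq:hitchin} holds on $X^\circ$. On $\Delta$, put $\widehat\varphi=\partial_w\widehat F$ and expand the error:
\[
\partial_{\bar w}\big(\widehat H^{-1}\partial_w\widehat H\big)-\big[\widehat\varphi,\,\widehat H^{-1}\widehat\varphi^{\,\dagger}\widehat H\big]
=\sum_{a,b\geq0}R_{ab}(w)\,s^a\bar s^b .
\]
Each coefficient $R_{ab}$ is real analytic on the whole disc $\Delta$. Since \eqref{eq:hitchin} is invariant under holomorphic changes of coordinate, \eqref{eq:match} shows that $R_{ab}$ vanishes on $\Omega$ for $a,b\leq k$. It then vanishes on $\Delta$. So the equation holds over $B_k$ on both charts.

Over $X^\circ$, the associated flat connection is the original connection $D$ and does not depend on $s$. The map $\pi_1(X^\circ)\to\pi_1(X)$ is surjective, so the monodromy is $\rho$.
\end{proof}

\subsection{The effect of rescaling}
Fix $\lambda\in\C^*$ and put $t=|\lambda|$. The Higgs field $\lambda\Phi$ also vanishes at $p$, so Theorem \ref{thm:trace} applies to $(E,\lambda\Phi)$ as well. However, the frame must now be adapted to $h_t$. Define
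\[
C_t=\big(\nabla^1-\nabla^t\big)_{\partial_z}(p)\ \in\ \End E_p .
\]

\begin{proposition}\label{prop:obstruction}
If $\lambda\cdot\sigma_\rho$ is isomonodromic to first order along the Schiffer variation at $p$, then
\[
\tr\big(C_t\,\psi(p)\big)=0\qquad\text{for all }\psi\in H^0(X,K\otimes\End E).
\]
If in addition $E$ is holomorphically trivial, then $C_t=0$.
\end{proposition}

\begin{proof}
Let $e_1$ and $e_t=e_1\gamma(z)$ be frames adapted to $h_1$ and $h_t$. We have $\nabla^1e_1=0$ and $\nabla^te_t=0$ at $p$. Hence the matrix of $C_t$ in the frame $e_1$ is $\gamma'(0)\gamma(0)^{-1}$.

Let $\rho_\lambda$ be the monodromy of $(E,\lambda\Phi)$. By Theorem \ref{thm:trace}, the bundles on $X_{[1]}$ which underlie $\lambda\cdot\sigma_\rho$ and $\sigma_{\rho_\lambda}$ are $E^{e_1}$ and $E^{e_t}$, respectively. They agree over $X^\circ$. Over $\Delta$, the first has the frame $e_1(z_1)$. By \eqref{eq:roots}, the second has the frame
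\[
e_t(z_1)\,\gamma(w)^{-1}\equiv e_1(z_1)\Big(I-\frac sw\,\gamma'(w)\gamma(w)^{-1}\Big)\pmod{s^2}.
\]
So these two extensions of $E$ to $X_{[1]}$ differ by the class in $H^1(X,\End E)$ of the cocycle $-z^{-1}\gamma'\gamma^{-1}$. Up to a term which is holomorphic on the disc, this cocycle is $-z^{-1}C_t$.

Suppose that the two sections have the same differential at $0$. Then the two Higgs bundles on $X_{[1]}$ are isomorphic. At $s=0$ the isomorphism is an automorphism of $(E,\lambda\Phi)$, hence a scalar, and we may take it to be the identity. Thus the class of $z^{-1}C_t$ vanishes. Its Serre pairing with $\psi$ is the residue of $z^{-1}\tr(C_t\psi)$ at $p$, which proves the first claim.

If $E$ is trivial, then $K\otimes\End E$ is globally generated, because $K$ has no base points. This gives the second claim.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Both $\lambda\cdot\sigma_\rho$ and $\sigma_{\rho_\lambda}$ are holomorphic to order $k$. To this order both restrict to $(E,\lambda\Phi)$ on $X^\circ$, so they have the same characteristic polynomial. The obstruction is therefore invisible to the Hitchin map.
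\item[(ii)] If $(E,\Phi)$ is pulled back by a branched covering ramified at $p$, then $\nabla^1-\nabla^t$ is a pulled-back one-form, and $C_t=0$. The examples below imitate such a ramification point to finite order only. The construction stops at order $k$ because of the term $F(s/z_1)$ in \eqref{eq:trace}.
\end{enumerate}
\end{remark}

\section{The counterexamples}\label{sec:examples}

\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
Let $g\geq3$ and $r\geq2$. Let $X$ be the curve $y^2=x^{2g+2}+1$, and consider the Schiffer variation at $p=(0,1)$ in the coordinate $z=x$. There is an irreducible representation $\rho\colon\pi_1(X)\to\SL(r,\C)$ such that
\begin{enumerate}
\item[(i)] $\sigma_\rho$ is holomorphic to order $g-2$;
\item[(ii)] for every $\lambda\in\C^*$ with $|\lambda|\neq1$, the section $\lambda\cdot\sigma_\rho$ is not isomonodromic to first order.
\end{enumerate}
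\end{theorem}

\begin{theorem}\label{thm:every}
Let $X$ be any compact Riemann surface of genus $g\geq3$, let $r\geq2$, and consider a Schiffer variation at a point $p$ which is not a Weierstrass point. There are an irreducible representation $\rho\colon\pi_1(X)\to\SL(r,\C)$ and a finite set $T\subset(0,\infty)$ such that $\sigma_\rho$ is holomorphic to order $g-2$, while $\lambda\cdot\sigma_\rho$ is not isomonodromic to first order whenever $|\lambda|\notin T$.
\end{theorem}

Taking $g=n+2$ in Theorem \ref{thm:main}, we obtain the following.

\begin{corollary}
For every $n\geq1$ and every rank $r\geq2$, Kerz's question has a negative answer for the analytic subspace $U=U_n$. For a suitable family and a suitable $\rho$, the restriction $\sigma_\rho|_{U_n}$ is holomorphic, but $\lambda\cdot\sigma_\rho|_{U_n}$ is not isomonodromic for any $\lambda$ with $|\lambda|\neq1$.
\end{corollary}

\begin{remark}
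The first order part of these theorems is a statement about the moduli space of Higgs bundles over Teichm\"uller space itself. The set of complex tangent lines which are tangent to the isomonodromic leaves is not invariant under the $\C^*$-action, in any genus $g\geq3$ and any rank $r\geq2$.
\end{remark}

\subsection{Reduction to a scalar equation}
Let $N_+,N_-,N_0$ be the images of the standard basis of $\mathfrak{sl}(2,\C)$ in the irreducible representation on $\C^r$. Thus $[N_+,N_-]=N_0$ and $[N_0,N_\pm]=\pm2N_\pm$. We choose the basis of $\C^r$ so that $N_+^\dagger=N_-$. For linearly independent holomorphic one-forms $\alpha,\beta$ on $X$, we consider
\begin{equation}\label{eq:higgs}
E=X\times\C^r,\qquad \Phi=\alpha N_++\beta N_- .
\end{equation}
Writing locally $\alpha=a\,dz$ and $\beta=b\,dz$, we associate with it the equation
\begin{equation}\label{eq:scalar}
\partial_z\partial_{\bar z}u=t^2\big(|a|^2e^{2u}-|b|^2e^{-2u}\big)
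\end{equation}
for a real function $u$ on $X$. After a choice of conformal metric on $X$, with Laplacian $\Delta_X=\operatorname{div}\operatorname{grad}$, this reads
\[
\Delta_Xu=t^2f(u),\qquad f(u)=Pe^{2u}-Qe^{-2u}.
\]
Here $P$ and $Q$ are the squared norms of $\alpha$ and $\beta$, up to a common positive constant. Note that the derivative $f'(u)=2Pe^{2u}+2Qe^{-2u}$ is non-negative and does not vanish identically.

\begin{lemma}\label{lem:scalar}
The Higgs bundle \eqref{eq:higgs} is stable. For each $t>0$, equation \eqref{eq:scalar} has a unique solution $u_t$, which depends real analytically on $t$. The harmonic metric $h_t$ has Gram matrix $\exp(u_tN_0)$.
\end{lemma}

\begin{proof}
A subbundle of a trivial bundle has non-positive degree, and it has degree zero only if it is a constant subspace $W\subset\C^r$. If $W$ is $\Phi$-invariant, then it is invariant under $N_+$ and $N_-$, because $\alpha$ and $\beta$ are independent. So $W$ is $0$ or $\C^r$, and $(E,\Phi)$ is stable.

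For $H=\exp(uN_0)$ and $\varphi=t(aN_++bN_-)$ we have
\[
H^{-1}\partial_zH=\partial_zu\cdot N_0,\qquad
H^{-1}\varphi^\dagger H=t\big(\bar a\,e^{2u}N_-+\bar b\,e^{-2u}N_+\big).
\]
Hence \eqref{eq:hitchin} is equivalent to \eqref{eq:scalar}, for every $r$. For $r=2$, the matrix $\operatorname{diag}(i,-i)$ conjugates $\Phi$ to $-\Phi$, so it preserves the harmonic metric of determinant one. This metric is therefore diagonal, and \eqref{eq:scalar} has a solution. Uniqueness follows from the maximum principle. The operator $\Delta_X-t^2f'(u_t)$ is invertible on H\"older spaces, so the implicit function theorem gives analytic dependence on $t$.
\end{proof}

The Chern connection of $h_t$ is $\nabla^t=d+\partial u_t\cdot N_0$. If we set
\[
c(t)=\partial_zu_t(p),
\]
then $C_t=(c(1)-c(t))N_0$. Theorem \ref{thm:trace} and Proposition \ref{prop:obstruction} now give the following criterion.

\begin{proposition}\label{prop:criterion}
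Suppose that $\alpha$ and $\beta$ vanish to order at least $k\geq1$ at $p$, and let $\rho$ be the monodromy of \eqref{eq:higgs}. Along the Schiffer variation at $p$, the section $\sigma_\rho$ is holomorphic to order $k$. If $c(|\lambda|)\neq c(1)$, then $\lambda\cdot\sigma_\rho$ is not isomonodromic to first order.
\end{proposition}

The representation $\rho$ takes values in $\SL(r,\C)$, since $\Phi$ and $N_0$ are trace-free.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take
\[
\alpha=x^{g-2}(x-i)\frac{dx}y,\qquad \beta=x^{g-2}(x+i)\frac{dx}y .
\]
These forms are holomorphic and linearly independent, and they vanish to order $g-2$ at $p$. By Proposition \ref{prop:criterion}, it suffices to show that $c$ is injective on $(0,\infty)$.

The anti-holomorphic involution $\iota(x,y)=(\bar x,\bar y)$ satisfies $\iota^*\alpha=\bar\beta$. So $-u_t\circ\iota$ also solves \eqref{eq:scalar}, and therefore $u_t\circ\iota=-u_t$. Let $X^+$ be the part of $X$ on which $\operatorname{Im}x>0$. It is connected, being a double covering of the half plane with simple branch points. Its boundary is smooth and contains $p$. Since $x^{2g+2}+1$ is positive on the real line, $\iota$ fixes $\partial X^+$ pointwise. Thus
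\[
u_t=0\quad\text{on }\partial X^+ .
\]

The function
\[
u_\infty=\frac12\log\Big|\frac\beta\alpha\Big|=\frac12\log\Big|\frac{x+i}{x-i}\Big|
\]
vanishes on $\partial X^+$. It is harmonic on $X^+$, except at the points over $x=i$, where it tends to $+\infty$. On the open subset of $X^+$ where $u_t>u_\infty$ we have $f(u_t)\geq0$. So $u_t-u_\infty$ is subharmonic there, and it vanishes on the boundary of this subset. By the maximum principle the subset is empty. Hence $u_t\leq u_\infty$, and
\[
f(u_t)\leq0\quad\text{on }X^+ .
\]
The inequality is strict over $x=i$, where $\alpha$ vanishes and $\beta$ does not.

Now let $v=t\,\partial_tu_t$. Differentiating the equation gives
\[
\Delta_Xv-t^2f'(u_t)\,v=2t^2f(u_t)\leq0\quad\text{on }X^+,\qquad v=0\quad\text{on }\partial X^+ .
\]
The function $v$ is not identically zero on $X^+$, because $f(u_t)$ is not. The strong maximum principle gives $v>0$ on $X^+$. By Hopf's boundary point lemma \cite[Lemma 3.4]{GT}, the derivative of $v$ at $p$ in the direction of increasing $\operatorname{Im}x$ is positive. Consequently
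\[
\operatorname{Im}c(t)=-\frac12\,\frac{\partial u_t}{\partial(\operatorname{Im}x)}(p)
\]
is strictly decreasing in $t$.
\end{proof}

On a general curve there is no such symmetry. We compare the two ends of the orbit instead.

\begin{lemma}\label{lem:limits}
Suppose that $\alpha$ and $\beta$ both vanish to order exactly $k$ at $p$. Then
\[
\lim_{t\to0}c(t)=0,\qquad \lim_{t\to\infty}c(t)=\frac14\,\frac{(b/a)'(0)}{(b/a)(0)} .
\]
\end{lemma}

\begin{proof}
For small $t$ we look for a solution of the form $u=m+t^2v$, with $m\in\R$ and $\int_Xv=0$. The equation becomes
\[
\Delta_Xv=f(m+t^2v).
\]
At $t=0$ it has a solution $(m_0,v_0)$, where $m_0$ is determined by $\int_Xf(m_0)=0$. The linearization $(\dot m,\dot v)\mapsto\Delta_X\dot v-f'(m_0)\dot m$ is an isomorphism between the corresponding H\"older spaces, because $\int_Xf'(m_0)>0$. By the implicit function theorem and the uniqueness of $u_t$, we get $u_t=m_0+O(t^2)$ in $C^2$. This proves the first limit.

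For the second limit, let $t\geq1$. Choose $\delta,\nu>0$ such that on $\{|z|<2\delta\}$ the function $b/a$ is holomorphic without zeros and $|ab|\geq\nu|z|^{2k}$. On this disc, $\psi=u_t-\frac12\log|b/a|$ satisfies
\begin{equation}\label{eq:sinh}
\partial_z\partial_{\bar z}\psi=2t^2|ab|\sinh2\psi .
\end{equation}
This equation is invariant under $\psi\mapsto-\psi$, so a supersolution bounds $|\psi|$ if it does so on the boundary.

We first bound $\psi$ on the circle $|z|=\delta$ by the Keller--Osserman argument. Let $|z_0|=\delta$ and $R=\delta/2$. On the disc $|z-z_0|<R$, the function $|ab|$ has a positive lower bound which is independent of $z_0$. The function
\[
\chi=\frac12\log\frac{\Lambda}{(R^2-|z-z_0|^2)^2}
\]
satisfies $\partial_z\partial_{\bar z}\chi=R^2\Lambda^{-1}e^{2\chi}$ and tends to $+\infty$ at the boundary. If $\Lambda$ is large, then $\chi$ is a supersolution of \eqref{eq:sinh} for all $t\geq1$. Hence $|\psi|\leq M$ on $|z|=\delta$, with $M$ independent of $t$.

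Next, for $\kappa>0$ put
\[
\omega=M\exp\Big(\kappa t\big(|z|^{2k+2}-\delta^{2k+2}\big)\Big).
\]
If $\kappa$ is small, independently of $t\geq1$, then on $|z|\leq\delta$ we have
\[
\begin{aligned}
\partial_z\partial_{\bar z}\omega
&=(k+1)^2\big(\kappa t|z|^{2k}+\kappa^2t^2|z|^{4k+2}\big)\,\omega\\
&\leq4\nu t^2|z|^{2k}\omega\ \leq\ 2t^2|ab|\sinh2\omega .
\end{aligned}
\]
So $|\psi|\leq\omega$ on this disc. It follows that $\psi$, and by \eqref{eq:sinh} also its Laplacian, tend to zero uniformly on $|z|\leq\delta/2$ as $t\to\infty$. By the interior gradient estimate, $\partial_z\psi(0)\to0$. This is the second limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Since $p$ is not a Weierstrass point, there are holomorphic one-forms $\eta_1$ and $\eta_2$ which vanish at $p$ to order exactly $g-2$ and $g-1$. Put
\[
\alpha=\eta_1-\eta_2,\qquad\beta=\eta_1+\eta_2 .
\]
Both vanish to order exactly $g-2$, and $\beta/\alpha$ has non-zero derivative at $p$. By Lemma \ref{lem:limits}, the real analytic function $c$ has the limit $0$ at $t=0$ and a limit $c_\infty\neq0$ at infinity. In particular it is not constant, and we can choose $t_0$ with $c(t_0)\notin\{0,c_\infty\}$. The set
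\[
T=\{t>0: c(tt_0)=c(t_0)\}
\]
is a compact and discrete subset of $(0,\infty)$, so it is finite. Now apply Proposition \ref{prop:criterion} to the forms $t_0\alpha$ and $t_0\beta$.
\end{proof}

\section{The energy and non-real scalars}\label{sec:energy}

In this section $U$ is a simply connected complex manifold, and $\mathcal X\to U$ is a holomorphic family of compact Riemann surfaces of genus $g\geq2$. For an irreducible representation $\rho$, write $\sigma_\rho(u)=(E_u,\Phi_u)$. The \emph{energy} is the smooth function
\[
\mathcal E_\rho\colon U\to\R,\qquad \mathcal E_\rho(u)=i\int_{X_u}\tr\big(\Phi_u\wedge\Phi_u^*\big).
\]
We use the following known facts.
\begin{enumerate}
\item[(a)] There is a universal constant $\kappa_0$ such that
\[
\partial\mathcal E_\rho(v)=\kappa_0\int_{X_u}\tr(\Phi_u^2)\,\mu_v
\]
for $v\in T_u^{1,0}U$, where the Beltrami form $\mu_v$ represents the Kodaira--Spencer class of $v$. This is the classical first variation formula; see \cite{We}.
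\item[(b)] The function $\mathcal E_\rho$ is plurisubharmonic \cite{To,Tos}.
\item[(c)] The Levi form of $\mathcal E_\rho$ vanishes on $v$ if and only if $\sigma_\rho$ is holomorphic in the direction $v$ \cite{Tos,CTW}; see also \cite[\S1.2]{HSYZ}.
\item[(d)] If $\sigma_\rho$ is holomorphic and $|\zeta|=1$, then $\zeta\cdot\sigma_\rho$ is isomonodromic \cite[Theorem 1.5 and Proposition 4.2]{HSYZ}.
\end{enumerate}
The case $\lambda=i$ of the next theorem goes back to To\v si\'c \cite{Tos}, and the case $|\lambda|=1$ is in \cite{HSYZ}.

\begin{theorem}\label{thm:nonreal}
Let $\lambda\in\C\setminus\R$. Then $\lambda\cdot\sigma_\rho$ is isomonodromic if and only if $\sigma_\rho$ is holomorphic and $|\lambda|\cdot\sigma_\rho$ is isomonodromic.
\end{theorem}

\begin{proof}
Suppose that $\lambda\cdot\sigma_\rho=\sigma_{\rho'}$. The Higgs field of $\sigma_{\rho'}(u)$ is $\lambda\Phi_u$, so (a) gives $\partial\mathcal E_{\rho'}=\lambda^2\partial\mathcal E_\rho$. Therefore
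\[
i\partial\bar\partial\mathcal E_{\rho'}=\lambda^2\,i\partial\bar\partial\mathcal E_\rho .
\]
By (b), both Levi forms are semipositive. Since $\lambda^2\notin[0,\infty)$, they both vanish. By (c), the sections $\sigma_\rho$ and $\sigma_{\rho'}$ are holomorphic. Applying (d) to $\sigma_{\rho'}$ with $\zeta=|\lambda|/\lambda$ shows that $|\lambda|\cdot\sigma_\rho$ is isomonodromic.

Conversely, suppose that $\sigma_\rho$ is holomorphic and that $|\lambda|\cdot\sigma_\rho$ is isomonodromic. The latter section is then holomorphic too, because the $\C^*$-action is holomorphic. We apply (d) to it with $\zeta=\lambda/|\lambda|$.
\end{proof}

Thus, for families of curves, holomorphicity is necessary for any non-real rescaling to be isomonodromic. Theorem \ref{thm:main} shows that holomorphicity to a prescribed finite order is not sufficient. Whether holomorphicity on a reduced base is sufficient in general is not decided by our results.

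\end{document}
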